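\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\Alp}{\operatorname{Alp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{\operatorname{Z}}
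\newcommand{\N}{\operatorname{N}}
\newcommand{\Ce}{\operatorname{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\hvhi}{\widehat{\varphi}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\let\al=\alpha
\let\eps=\epsilon
\let\la=\lambda
\let\vhi=\varphi
\let\ti=\times

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Character triples and weights over non-abelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Feng's going-up theorem for ordinary characters and weights from abelian quotients to $p$-solvable quotients, and replace its auxiliary hypotheses by a necessary and sufficient condition. For $p\ge5$ we prove it for every quotient whose simple sections satisfy the inductive blockwise Alperin weight condition.
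\end{abstract}

\maketitle

\section{Introduction}

The counting conjectures of modular representation theory predict that global invariants of a finite group can be read off from its $p$-local subgroups. After the reduction of the McKay conjecture in \cite{IMN07}, Alperin's weight conjecture was reduced to simple groups by Navarro--Tiep \cite{NT11} and Sp\"ath \cite{Sp13}. The resulting \emph{inductive blockwise Alperin weight (iBAW) condition} asks for bijections that respect Clifford theory, in the sense of the block isomorphisms $\geqslant_b$ of Navarro--Sp\"ath \cite{NS14}. According to the account in \cite{Fe26}, it has been verified outside types $\ty D$ and $\ty E$ and a few groups with exceptional multiplier. A proof of the numerical conjecture is given in the recent preprint \cite{OA26}, which we do not use.

Carrying such bijections from a normal subgroup $G$ to a larger group $\tG$ is a basic step in this theory. For Brauer characters it was studied in \cite{FLZ22,FLZ23,MRR23}. For groups of Lie type one would rather match weights with ordinary characters; see \cite{FMZ25}. The going-up theorem available in that setting is due to Feng \cite[Thm.~5.8]{Fe25}. It assumes that $\tG/G$ is abelian and that the characters of $G$ in question extend to their inertia groups. Writing $\tG'/G=(\tG/G)_p$, it also assumes that $\Ce_{\tG'}(G)=\Z(\tG')$ and that the given relations between character triples are ``normal''.

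In this paper we remove these assumptions. We separate a block isomorphism into its reduction modulo $p$ and a condition on the global character alone, which we call being \emph{$p$-split}. If $\tG/G$ is any group with a normal Sylow $p$-subgroup, then the required equivariant bijection exists without the four assumptions. It gives a block isomorphism at a character if and only if that character is $p$-split (Theorem~\ref{thm:exact}). Our main result, Theorem~\ref{thm:main}, treats a general quotient $\tG/G$, for which the set of characters of $\tG$ has to be constructed along with the bijection. It gives the full conclusion of Feng's theorem
\begin{itemize}
\item for every prime $p$ and every $p$-solvable quotient;
\item for $p\ge5$ and every quotient whose non-abelian simple sections of order divisible by $p$ satisfy the iBAW condition;
\item for $p\le3$ under the same assumption, provided that no such section is $\ty D_4(q)$, $\ty E_6(q)$ or ${}^2\ty E_6(q)$.
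\end{itemize}
Corollary~\ref{cor:uncond} lists further unconditional cases. We do not prove the statement with no hypothesis at all on the quotient. It would follow from the remaining cases of the iBAW condition together with a treatment of the three families above at $p=2,3$.

Our reduction follows the pattern of \cite{NT11,Sp13,MRR23}. The invariants modulo $p$ come from Dade's block extensions \cite{Da73} and Sp\"ath's criterion \cite[Thm.~4.3]{Sp17}. The usual way to pass between Brauer characters and ordinary characters is a unitriangular basic set, as in \cite{FS23}. Except in type $\ty A$, we replace it by a fixed point argument going back to Conlon \cite{Co68}, applied to generalized decomposition matrices. In type $\ty A$ and non-defining characteristic we modify the basic sets of Kleshchev--Tiep \cite{KT09} and Denoncin \cite{De17}.

Section~\ref{sec:types} studies character triples modulo $p$. Section~\ref{sec:brauer} compares Brauer characters with ordinary characters, and Section~\ref{sec:simple} applies this to simple groups. The going-up theorems are proved in Section~\ref{sec:up}, where the $p$-solvable case needs only Section~\ref{sec:types}.

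\section{Character triples modulo $p$}\label{sec:types}

\subsection{Notation}
We use the notation of \cite{Fe25} for characters and blocks. A weight of $G$ is a pair $(R,\vhi)$ with $R$ a $p$-subgroup and $\vhi\in\dz(\N_G(R)/R)$. Its $G$-class is $\overline{(R,\vhi)}$, and $\Alp(G)$ is the set of these classes. Stabilizers are denoted by $A_x$ and fixed points by $X^A$.

Let $\cO$ be the ring of algebraic integers, $I$ a maximal ideal containing $p$, and ${}^*\colon\cO_I\to\FF=\cO/I$ the reduction map. Let $U=U_p\ti U_{p'}$ be the group of complex roots of unity, so that $U_{p'}\cong\FF^\ti$ via ${}^*$. For $H\le A$, the map $\pr_H\colon\FF A\to\FF H$ deletes the terms outside $H$.

\subsection{Types}
Let $(A,N,\theta)$ be a character triple, with $\theta$ an ordinary or a Brauer character. Let $\cP$ be an associated projective representation, with factor set $\al$ viewed on $A/N$. In the ordinary case we always take $\al$ with values in $U$. Then $\cP(A)$ generates a finite group, so $\cP$ can be written over $\cO_I$ and has a reduction $\cP^*$. In the Brauer case put $\cP^*=\cP$ and $\al^*=\al$. Up to similarity, the other choices of $\cP$ are the \emph{rescalings} $\mu\cP$, where $\mu$ is a map from $A/N$ to $U$ (resp.\ $\FF^\ti$) with $\mu(1)=1$.

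The algebra $(\FF A)^N$ is spanned by the $N$-orbit sums and is graded by $A/N$. By Schur's lemma, $\cP^*(z)$ is a scalar $\omega_\cP(z)$ for every $z\in(\FF A)^N$. For $z,z'$ of degrees $x,y$ and for $a\in A$ we have
\begin{equation}\label{eq:omega}
\begin{aligned}
\omega_\cP(z)\omega_\cP(z')&=\al^*(x,y)\,\omega_\cP(zz'),\\
\omega_\cP(aza^{-1})&=c_\al(a,x)^*\,\omega_\cP(z).
\end{aligned}
\end{equation}
Here $c_\al(a,x)=\al(axa^{-1},a)/\al(a,x)$, so that $\cP(axa^{-1})=c_\al(a,x)\cP(a)\cP(x)\cP(a)^{-1}$.

We use the relation $\geqslant_{(g),b}$ in the form given by \cite[Lemma~3.16, Thm.~3.17]{Fe25}. For ordinary triples, $(A,N,\theta)\geqslant_{(g),b}(H,M,\vhi)$ holds if and only if $H\le A$, $M=N\cap H$, some defect group $D$ of $\bl(\vhi)$ has $\Ce_A(D)\le H$, and there are associated $\cP,\cP'$ with factor sets $\al,\al'$ such that
\begin{equation}\label{eq:crit}
\begin{gathered}
\al|_{H\ti H}=\al',\qquad \omega_\cP=\omega_{\cP'}\circ\pr_H,\\
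\text{and $\cP$, $\cP'$ have the same scalars on $\Ce_A(N)$.}
\end{gathered}
\end{equation}
Either $\cP$ or $\cP'$ may be prescribed, since both can be rescaled together. When $A=NH$ this relation is $\geqslant_b$. Block isomorphisms of modular triples also satisfy \eqref{eq:crit}, by \cite[Lemma~3.5]{MRR23}.

\begin{defn}
Let $N\unlhd A$ and let $(H,M,\vhi)$ be an ordinary or modular triple with $A=NH$ and $M=N\cap H$. Identify $H/M$ with $A/N$. The \emph{type} of this triple in $(A,N)$ is the pair $(\al'^*,\omega_{\cP'}\circ\pr_H)$, taken up to rescaling of $\cP'$. Its second entry is a linear form on $(\FF A)^N$. We write
\[(A,N,\theta)\succeq(H,M,\vhi)\]
if the two triples have the same type in $(A,N)$.
\end{defn}

\begin{rmk}\label{rmk:formal}
The following facts are immediate from the definition.
\begin{enumerate}[\rm(a)]
\item The relation $\succeq$ implies $\bl(\vhi)^N=\bl(\theta)$. It also implies $\Ce_A(N)\le H$, since $\omega_\cP(c)\ne0$ for $c\in\Ce_A(N)$.
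\item If $(H,M,\vhi)\succeq(H_1,M_1,\vhi_1)$, then these two triples have the same type in $(A,N)$. In particular $\succeq$ is transitive.
\item The relation $\succeq$ is preserved by inflation from $A/R$, where $R\unlhd A$ and $R\le M$.
\end{enumerate}
\end{rmk}

\subsection{$p$-split triples}

\begin{defn}
An ordinary triple $(A,N,\theta)$ is \emph{$p$-split} if it has an associated $\cP$ whose factor set and whose scalars on $\Ce_A(N)$ lie in $U_{p'}$. We call such a $\cP$ a \emph{$p'$-representation}. For $N\unlhd A$, a character $\theta\in\Irr(N)$ is \emph{$p$-split in $A$} if $(A_\theta,N,\theta)$ is $p$-split.
\end{defn}

This property is also preserved by inflation.

\begin{lem}\label{lem:split}
An ordinary triple $(A,N,\theta)$ is $p$-split in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $\Z(N)$ is a $p'$-group and $A/N\Ce_A(N)$ has cyclic Sylow $p$-subgroups.
\item $\theta\in\dz(N/R)$ for some normal $p$-subgroup $R$ of $N$.
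\end{enumerate}
\end{lem}

\begin{proof}
(a) The pairs $(a,u\cP(a))$ with $u\in U$ form a central extension $\cE$ of $A$ by $U$. The pairs $(nc,u\cP(n))$ with $n\in N$, $c\in\Ce_A(N)$ and $u\in U_{p'}$ form a normal subgroup $\cE_0$ with $\cE_0\cap U=U_{p'}$. So $\cE/\cE_0$ is a central extension of $A/N\Ce_A(N)$ by $U_p$. It splits over a cyclic Sylow $p$-subgroup, and hence it splits. Rescale $\cP$ so that its graph lies in the preimage of a complement.

(b) Let $V$ afford $\theta$ and let $T$ be a Sylow $p$-subgroup of $N$. Then $m=\dim V^T=\theta(1)/|T:R|$ is prime to $p$, and $\cP(\N_A(T))$ stabilizes $V^T$. Since $A=N\N_A(T)$ and $\N_N(T)/T$ is a $p'$-group, we can rescale so that $\det(\cP(x)|V^T)\in U_{p'}$ for all $x\in\N_A(T)$. Then the values of $\al$ and the scalars on $\Ce_A(N)$ have $m$-th powers in $U_{p'}$, so they lie in $U_{p'}$.
\end{proof}

\begin{lem}\label{lem:weight}
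Let $G\unlhd A$, $\chi\in\Irr(G)$ and let $(R,\vhi)$ be a weight of $G$. Put $H=\N_A(R)_\vhi$ and assume $A_\chi=GH$. Then $(A_\chi,G,\chi)\geqslant_b(H,\N_G(R),\vhi)$ if and only if $(A_\chi,G,\chi)\succeq(H,\N_G(R),\vhi)$ and $\chi$ is $p$-split in $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:split}(b) we may take for $\cP'$ a $p'$-representation. If \eqref{eq:crit} holds, then $\cP$ is a $p'$-representation too, and the types agree.

Conversely, take $p'$-representations $\cP,\cP'$. After a $U_{p'}$-valued rescaling we have $\al^*=\al'^*$ and $\omega_\cP=\omega_{\cP'}\circ\pr_H$. As ${}^*$ is injective on $U_{p'}$, this gives \eqref{eq:crit}. A defect group $D$ of $\bl(\vhi)$ contains $R$, so $\Ce_{A_\chi}(D)\le\N_{A_\chi}(R)=H$.
\end{proof}

\begin{lem}\label{lem:ind}
Let $(A,N,\theta)$ be an ordinary triple.
\begin{enumerate}[\rm(a)]
\item Let $(H,M,\vhi)$ be a triple with $A=NH$, $M=N\cap H$ and $\theta=\Ind_M^N(\vhi)$. Then $(A,N,\theta)\succeq(H,M,\vhi)$. If $\Ce_A(N)\le H$ and the second triple is $p$-split, then so is the first.
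\item If $\vhi\in\IBr(N)$ is $A$-invariant and $d_{\theta\vhi}=1$, then $(A,N,\theta)\succeq(A,N,\vhi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The induced projective representation $\cP$ of $\cP'$ is associated with $(A,N,\theta)$ and has the same factor set \cite[Rem.~3.1]{Fe25}. The diagonal block of $\cP^*(z)$ at the trivial coset is $\cP'^*(\pr_Hz)$, and that of $\cP(h)$ is $\cP'(h)$ for $h\in H$. Both claims follow.

(b) Take the composition factor of $\cP^*$ whose restriction to $N$ contains $\vhi$. By Clifford's theorem this restriction affords a multiple of $\vhi$, hence $\vhi$ itself. The composition factor has the same factor set and the same scalars as $\cP^*$.
\end{proof}

\begin{defn}
Let $G\unlhd A$ and let $\cA\subseteq\Alp(G)$ be $A$-stable. A \emph{weak realization} of $\cA$ in $A$ is an $A$-equivariant injection $f\colon\cA\to\Irr(G)$ such that
\[(A_\chi,G,\chi)\succeq(\N_A(R)_\vhi,\N_G(R),\vhi)\quad\text{for }\chi=f(\overline{(R,\vhi)}).\]
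It is a \emph{realization} if $\geqslant_b$ holds here, or equivalently if its values are $p$-split in $A$. A non-abelian simple group $S$ with universal $p'$-covering group $\hS$ is \emph{realizable} if $\Alp(\hS)$ has a realization in $\hS\rtimes\Aut(\hS)$.
\end{defn}

By the butterfly theorem (\cite[Thm.~5.3]{Sp17}, \cite[Thm.~4.3]{Fe25}), a realization in $A$ is a realization in every group $A_1\unrhd G$ that induces on $G$ only automorphisms induced by $A$.

\subsection{Characters above a triple}
Let $(A,N,\theta)$ be an ordinary triple and $N\le K\unlhd A$. Each $\psi\in\Irr(K\mid\theta)$ is afforded by $\cQ\otimes\cP|_K$, where $\cQ$ is an irreducible projective representation of $K/N$ with factor set $\al^{-1}$. Extend this to a projective representation associated with $(A_\psi,K,\psi)$, with factor set $\beta$. By Schur's lemma it has the form $\hQ\otimes\cP$, where $\hQ$ is defined on $A_\psi/N$ and has factor set $\beta\al^{-1}$. If $z\in(\FF A_\psi)^K$ has components $z_y$ for $y\in A_\psi/N$, then
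\begin{equation}\label{eq:tensor}
\omega_{\hQ\otimes\cP}(z)\cdot\mathrm{id}=\sum_y\omega_\cP(z_y)\,\hQ^*(y).
\end{equation}

\begin{lem}\label{lem:above}
Let $(A,N,\theta)\succeq(H,M,\vhi)$ be ordinary triples and $N\le K\unlhd A$. Assume that {\rm(i)} both triples are $p$-split, or {\rm(ii)} $K/N$ is a $p'$-group. Then there is an $H$-equivariant bijection $\Irr(K\mid\theta)\to\Irr(K\cap H\mid\vhi)$, $\psi\mapsto\psi'$, which commutes with multiplication by $\Lin(K/N)$ and satisfies
\[\psi(1)/\theta(1)=\psi'(1)/\vhi(1),\qquad(A_\psi,K,\psi)\succeq(H_{\psi'},K\cap H,\psi').\]
In case {\rm(i)}, if $\psi'$ is $p$-split in $H$, then $\psi$ is $p$-split in $A$.
\end{lem}

\begin{proof}
Choose $\cP,\cP'$ with $\al^*=\al'^*$ and $\omega_\cP=\omega_{\cP'}\circ\pr_H$. Then $\gamma=\al'/\al$ takes values in $U_p$. In case (i) we take $p'$-representations, and $\gamma=1$. In case (ii), inflation $H^2(A/K,U_p)\to H^2(A/N,U_p)$ is bijective. So after a $U_p$-valued rescaling, $\gamma$ is inflated from $A/K$.

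Let $\psi'$ be afforded by $\cQ\otimes\cP'|_{K\cap H}$. This defines a bijection with the stated behaviour on degrees and linear characters. It is equivariant because $c_\al(h,k)=c_{\al'}(h,k)$ for $h\in H$ and $k\in K\cap H$. The factor set $\beta\gamma$ of $\hQ\otimes\cP'$ is inflated from $A_\psi/K$, so $\hQ\otimes\cP'$ is associated with the triple of $\psi'$. Now \eqref{eq:tensor} shows that the types agree. In case (i), $\hQ\otimes\cP$ and $\hQ\otimes\cP'$ have equal factor sets and equal scalars on $\Ce_A(K)$, which gives the last claim.
\end{proof}

\begin{lem}\label{lem:pext}
Let $(A,N,\theta)$ be an ordinary triple and $N\le K\unlhd A$ with $K/N$ a $p$-group. Then $\cP$ can be chosen with $\al^*$ inflated from $A/K$. For any such choice and any $A$-invariant $\psi\in\Irr(K\mid\theta)$, the type of $(A,K,\psi)$ is represented by $\al^*$ and the restriction of $\omega_\cP$ to $(\FF A)^K$.
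\end{lem}

\begin{proof}
Inflation $H^2(A/K,\FF^\ti)\to H^2(A/N,\FF^\ti)$ is bijective, which gives the first claim. The degree $e$ of $\hQ$ is a power of $p$, and the factor set $\beta^*/\al^*$ of $\hQ^*$ is inflated from $A/K$. So $\hQ^*$ is a representation on the $p$-group $K/N$, and $\det\hQ^*$ is constant on $K$-cosets. Rescale $\hQ$ by a function on $A/K$ so that $\det\hQ^*=1$. Then $(\beta^*/\al^*)^e=1$. Hence $\beta^*=\al^*$ and $\hQ^*$ is a representation of $A/N$.

The group $K/N$ acts trivially on the composition factors of $\hQ^*$. For $z$ supported on one $K$-coset, taking determinants in \eqref{eq:tensor} therefore gives $\omega_{\hQ\otimes\cP}(z)^e=\omega_\cP(z)^e$. As $e$ is a power of $p$, the two scalars are equal.
\end{proof}

\section{Brauer characters and ordinary characters}\label{sec:brauer}

Throughout this section $G\unlhd A$. Let $\cW(G)$ be the set of $G$-classes of pairs $(u,\vhi)$, where $u\in G$ is a $p$-element and $\vhi\in\IBr(\Ce_G(u))$. It contains $\IBr(G)$ as the part with $u=1$.

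For $x\in\Irr(G)\sqcup\cW(G)$ and $G\le J\le A_x$, let $t_J(x)$ be the type in $(J,G)$ of $(J,G,x)$ or of $(\Ce_J(u),\Ce_G(u),\vhi)$, respectively. On $(\FF J)^G$ the map $\pr_{\Ce_J(u)}$ is the Brauer homomorphism, so all these types satisfy \eqref{eq:omega}. In particular $t_G(x)$ is the central character $\la_B$ of a block $B$ of $G$, which we call the block of $x$.

\begin{defn}
An $A$-equivariant injection $h$ between subsets of $\Irr(G)\sqcup\cW(G)$ \emph{preserves types} if $t_{A_x}(h(x))=t_{A_x}(x)$ for all $x$. A \emph{good injection} for $(A,G)$ is a type-preserving injection $\IBr(G)\to\Irr(G)$ whose values are $p$-split in $A$.
\end{defn}

\subsection{Types within a block}

\begin{lem}\label{lem:delta}
Let $x_1,x_2\in\Irr(G)\sqcup\cW(G)$ have the same block $B$ and be fixed by $J$.
\begin{enumerate}[\rm(a)]
\item The degrees in which the linear form of $t_J(x_i)$ is non-zero form a normal subgroup $J[B]/G$ of $J/G$ that depends only on $B$. In each degree the two forms are proportional. If $D$ is a defect group of $B$, then $G\Ce_J(G)\le J[B]\le G\Ce_J(D)$.
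\item There is $\delta\in H^2(J/J[B],\FF^\ti)$ that inflates to the quotient of the two cohomology classes and has the following property. For $G\le J_1\le J$, we have $t_{J_1}(x_1)=t_{J_1}(x_2)$ if and only if $\delta$ is trivial on the image of $J_1$.
\end{enumerate}
\end{lem}

The group $J[B]$ is Dade's ramification group \cite{Da73}.

\begin{proof}
Let $(\al_i,\omega_i)$ represent the types and put $m=|J:G|$. For homogeneous $z$, by \eqref{eq:omega}, $\omega_i(z)\ne0$ if and only if $\la_B(z^m)\ne0$. Such a $z$ is not killed by the Brauer homomorphism at $D$. Together with \eqref{eq:omega} this gives (a).

Write $\omega_1=\mu(y)\omega_2$ in degree $y\in J[B]/G$. Let $\cE$ be the central extension of $J/G$ by $\FF^\ti$ with a section $y\mapsto[y]$ of cocycle $\al_1/\al_2$. By \eqref{eq:omega}, $s(y)=\mu(y)^{-1}[y]$ is a homomorphism from $J[B]/G$ onto a normal subgroup of $\cE$. Let $\delta$ be the class of the quotient extension. The types agree on $J_1$ exactly when $\cE$ has a splitting over $J_1/G$ that agrees with $s$ on $(J_1\cap J[B])/G$. This is (b).
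\end{proof}

\subsection{Counting fixed points}
Two $A$-stable subsets of $\Irr(G)\sqcup\cW(G)$ are related by a type-preserving bijection as soon as
\begin{equation}\label{eq:marks}
\begin{gathered}
\text{they have equally many $J$-fixed points of each type on $J$,}\\
\text{for all $J$ with $G\Ce_A(G)\le J\le A$.}
\end{gathered}
\end{equation}
Indeed, choose a point of either set whose stabilizer $J$ has maximal order. The other set has a point with the same stabilizer and type. Remove the two orbits and use induction. The same argument applies with any other equivariant labelling in place of types.

Suppose an $\ell$-group $P$ acts on finite sets $X,Y$. Let $M,M'$ be $P$-invariant matrices over a field of characteristic $\ell$, indexed by $X\ti Y$ and $Y\ti X$. Non-trivial $P$-orbits on $Y$ contribute zero to the entries of $MM'$ indexed by $X^P$. So
\begin{equation}\label{eq:brauer}
MM'=1\quad\Longrightarrow\quad M|_{X^P\ti Y^P}\,M'|_{Y^P\ti X^P}=1.
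\end{equation}

A group is \emph{$\ell$-hypoelementary} if it has a normal $\ell$-subgroup with cyclic quotient. It is \emph{$\ell$-elementary} if it is the direct product of an $\ell$-group and a cyclic $\ell'$-group.

\begin{lem}[Conlon]\label{lem:conlon}
Let an $\ell$-hypoelementary group $\Delta$ act on finite sets $X,Y$. If there is an invertible $\Delta$-invariant $X\ti Y$ matrix over a field of characteristic $\ell$, then $|X^\Delta|=|Y^\Delta|$.
\end{lem}

\begin{proof}
Let $P$ be the Sylow $\ell$-subgroup of $\Delta$. By \eqref{eq:brauer}, $X^P$ and $Y^P$ give isomorphic permutation modules for the cyclic $\ell'$-group $\Delta/P$. Compare their Brauer characters at a generator.
\end{proof}

The generalized decomposition matrix $(d^u_{\chi\vhi})$ is an $A$-invariant square matrix over $\cO$, indexed by $\Irr(G)\ti\cW(G)$. The Gram matrix of its columns is a block diagonal matrix of Cartan matrices \cite[Ch.~5]{Na98}, so it has $p$-power determinant. Hence $(d^u_{\chi\vhi})$ is invertible modulo any maximal ideal $\mathfrak l$ of $\cO$ above a prime $\ell\ne p$.

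\begin{prop}\label{prop:hypo}
Suppose that $A/G\Ce_A(G)$ is $\ell$-hypoelementary for a prime $\ell\ne p$. Then there is a type-preserving bijection $\cW(G)\to\Irr(G)$. If $\Z(G)$ is a $p'$-group, its restriction to $\IBr(G)$ is a good injection.
\end{prop}

\begin{proof}
The second claim follows from the first by Lemma~\ref{lem:split}(a). We check \eqref{eq:marks}. Let $P/G\Ce_A(G)$ be the Sylow $\ell$-subgroup of $J/G\Ce_A(G)$, and let $P_0/G$ be a Sylow $\ell$-subgroup of $P/G$. For a $J$-stable block $B$, the Sylow subgroups of $J/J[B]$ for primes other than $\ell$ are cyclic. So by Lemma~\ref{lem:delta}, two $J$-fixed points with the same type on $P_0$ have the same type on $J$. The same holds with $P$ in place of $J$.

We claim that if $\chi$ and $w=(u,\vhi)$ are $P$-fixed and $d^u_{\chi\vhi}\notin\mathfrak l$, then $t_P(\chi)=t_P(w)$. Choose $\cP$ for $(P_0,G,\chi)$ with factor set of $\ell$-power order. It lifts to a representation of a central extension $\widehat P$ of $P_0$, where $G\unlhd\widehat P$ and $\widehat P/G$ is an $\ell$-group. Let $\hchi$ be its character. Then
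\[d^u_{\chi\vhi}=\sum_{\Phi\in\IBr(\Ce_{\widehat P}(u)\mid\vhi)}d^u_{\hchi\Phi}\,\Phi(1)/\vhi(1),\]
and the ratios $\Phi(1)/\vhi(1)$ are powers of $\ell$. So some extension $\Phi$ of $\vhi$ has $d^u_{\hchi\Phi}\ne0$. By Brauer's second main theorem,
\begin{equation}\label{eq:second}
\bl(\Phi|_{\Ce_K(u)})^K=\bl(\hchi|_K)
\end{equation}
holds for $K=\widehat P$.

Suppose \eqref{eq:second} holds for $K_1$ and $G\le K\unlhd K_1$. The block idempotent of $\hchi|_K$ is central in $\FF K_1$, so its projection to $\Ce_K(u)$ acts as the identity in $\Phi$. Thus \eqref{eq:second} holds for $K$. All subgroups of $\widehat P/G$ are subnormal, so it holds for all $G\le K\le\widehat P$. Evaluating it for $K=\langle G,x\rangle$ at the class sum of $x$ shows that $\hchi$ and $\Phi$ define the same linear form on $(\FF\widehat P)^G$. In particular they have the same scalars on the kernel of $\widehat P\to P_0$. Hence $t_{P_0}(\chi)=t_{P_0}(w)$, and the claim follows.

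By \eqref{eq:brauer}, the submatrix of $(d^u_{\chi\vhi})$ on the $P$-fixed points is invertible modulo $\mathfrak l$. By the claim it is block diagonal modulo $\mathfrak l$ with respect to the types on $P$. Apply Lemma~\ref{lem:conlon} to $J/P$ and the diagonal block of each $J$-stable type. This gives \eqref{eq:marks}.
\end{proof}

\begin{prop}\label{prop:elem}
If $A/G$ is $p$-elementary, then $(A,G)$ has a good injection.
\end{prop}

\begin{proof}
It suffices to treat one block $B$, and we may assume $A=A_B$. Put $X=\IBr(B)$ and $Y=\Irr(B)$. Sections of $A/G$ have trivial $H^2(-,\FF^\ti)$. So by Lemma~\ref{lem:delta} every equivariant injection $X\to Y$ preserves types. Fix $G\le J\le A$, and let $Y_J$ be the set of $\chi\in Y^J$ for which $(J,G,\chi)$ is $p$-split. We must show that $Y_J$ has at least as many points with stabilizer exactly $J$ as $X^J$ has.

Let $K/G=\langle cG\rangle$ be the $p'$-part of $J/G$, which is central in $A/G$. Let $\theta$ be a $K$-invariant irreducible ordinary or Brauer character of $G$. Then $A_\theta$ acts on the extensions of $\theta$ to $K$ through a homomorphism to the $p'$-group $\Lin(K/G)$. This homomorphism is trivial, since $\theta$ extends to the cyclic $p'$-part of $A_\theta/G$. So we can choose extensions $\widehat\theta$ to $K$ in an $A$-equivariant way.

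The irreducible (Brauer) characters of $K$ that are not extensions vanish on $cG$. Also $\hvhi^\natural\colon g\mapsto\hvhi(g_{p'})$ is a generalized character of $K$ \cite[Ch.~2]{Na98}. Hence there are $A$-invariant matrices $(a_{\vhi\chi})$ and $(b_{\chi\vhi})$ over $\cO$, indexed by the $K$-invariant characters of $G$, with
\[\hvhi^\natural=\sum_\chi a_{\vhi\chi}\hchi\ \text{ on }cG,\qquad \hchi=\sum_\vhi b_{\chi\vhi}\hvhi\ \text{ on the $p$-regular part of }cG.\]
The functions $\hvhi$ are linearly independent on the latter set, so $(a_{\vhi\chi})(b_{\chi\vhi})=1$. Since $b_{\chi\vhi}=0$ when the blocks differ, this remains true for the submatrices on $X^K$ and $Y^K$. By \eqref{eq:brauer}, it remains true modulo $I$ on $X^J$ and $Y^J$.

Let $\vhi\in X^J$ and $\chi\in Y^J$ with $a_{\vhi\chi}^*\ne0$. Then some extension $\chi_1$ of $\chi$ to $K$ has multiplicity prime to $p$ in $\hvhi^\natural$. As $J/K$ is a $p$-group, $\hvhi$ extends to some $\Phi\in\IBr(J)$. So $\hvhi^\natural$ is the restriction of the generalized character $\Phi^\natural$ of $J/\mathrm O_p(J)$. Thus some irreducible character of $J/\mathrm O_p(J)$ contains the invariant character $\chi_1$ with multiplicity prime to $p$, and therefore extends it. The group $\Ce_J(G)$ is nilpotent, so its Sylow $p$-subgroup lies in $\mathrm O_p(J)$. Hence $\chi\in Y_J$.

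Consequently $\FF[X^J]$ is a direct summand of $\FF[Y_J]$ as a module for $T=\N_A(J)/J=T_p\ti T_{p'}$. The number of regular orbits in a $T$-set is the multiplicity of $\FF T_p\otimes\zeta$ as a summand of its permutation module, where $\zeta$ is a faithful linear character of $T_{p'}$. Since $A/G$ is nilpotent, the points of regular $T$-orbits are those with stabilizer exactly $J$.
\end{proof}

\section{Simple groups}\label{sec:simple}

We use the iBAW condition for $S$ at $p$ in the following form (\cite[Thm.~4.4]{Sp17b}, \cite[Conj.~B]{MRR23}). Let $G$ be a central quotient of $\hS$ and $G\unlhd A$. Then there is an $A$-equivariant bijection $\IBr(G)\to\Alp(G)$ under which the corresponding modular character triples are block isomorphic. By Lemma~\ref{lem:ind}(b), the ordinary and the modular triple of a weight have the same type. So under this condition a good injection for $(A,G)$ yields a realization of $\Alp(G)$ in $A$.

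Let $G$ be a quasi-simple group of Lie type of simply connected type, and $E$ its group of field and graph automorphisms. We will use the theorem known as $A(\infty)$ \cite{CS17,Sp25}. It says that the orbits of the diagonal automorphisms on $\Irr(G)$ have an $E$-stable transversal, each member $\chi$ of which extends to $G\rtimes E_\chi$.

\subsection{Type $\ty A$}
Let $\tG=\tG_n=\GL_n(\eps q)$ and $G=\SL_n(\eps q)$, where $\eps=-1$ denotes the unitary case and $q$ is a power of the prime $r$. The group $E$ is generated by the field automorphism $F_r$ and, if $\eps=1$, the graph automorphism $\gamma$.

We recall the parametrization of $\Irr(\tG_n)$ from \cite{FoS82,CS17}. The characters $\chi_\mm$ are labelled by the functions $\mm$ from $\overline\FF_q^{\,\ti}$ to partitions with $\mm(x^{\eps q})=\mm(x)$ and $\sum_x|\mm(x)|=n$. Our convention is that $\mm(1)=(n)$ gives the trivial character. Identify both $\Lambda=\Lin(\tG/G)$ and $\Irr(\Z(\tG))$ with the group of $(q-\eps)$-th roots of unity in $\overline\FF_q$. Then $\Lambda$ acts on labels by translation, and $F_r,\gamma$ act through $x\mapsto x^r$ and $x\mapsto x^{-1}$. The central character of $\chi_\mm$ is $\prod_xx^{|\mm(x)|}$. Let $\Lambda_d\le\Lambda$ be the subgroup of order $d$.

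Let $n\ge3$ with $G$ quasi-simple, and put $A=\tG\rtimes E$. Then $A$ induces $\Aut(G)$ and $\Ce_A(G)=\Z(\tG)$. Suppose that an ordinary or Brauer character $\theta$ of $G$ has $A_\theta=\tG_\theta\rtimes E_\theta$. Suppose also that a representation affording $\theta$ has extensions $\cD_1$ to $\tG_\theta$ and $\cD_2$ to $G\rtimes E_\theta$. By \cite[Lemma~2.11]{Sp12},
\begin{equation}\label{eq:spath}
\cP(ge)=\cD_1(g)\cD_2(e)\quad\text{has factor set}\quad\al(ge,g'e')=\mu_e(g'),
\end{equation}
where $\mu_e\in\Lin(\tG_\theta/G)$ is defined by $\widehat\theta=\mu_e\widehat\theta^{\,e}$ for the character $\widehat\theta$ of $\cD_1$.

\begin{prop}\label{prop:Across}
If $p\ne r$, then $(A/\Z(\tG)_p,\,G/\Z(G)_p)$ has a good injection.
\end{prop}

\begin{proof}
Order the labels supported on $p'$-elements by pointwise dominance. By \cite{Di85,Ge91} they also label the irreducible Brauer characters $\vhi_\mm$ of $\tG$, and the reduction $\chi_\mm^0$ is $\vhi_\mm$ plus terms $\vhi_\nn$ with $\nn\rhd\mm$. For such a label, let $d$ be the largest power of $p$ dividing $q-\eps$ and the multiplicity of every part of every $\mm(x)$. By \cite[Thm.~1.1]{KT09} and its unitary analogue \cite{De17}, the restriction of $\vhi_\mm$ to $G$ has $d\,|(\Lambda_{p'})_\mm|$ constituents. They are distinct, as $\tG/G$ is cyclic.

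Define a label $\mm^\dagger$ as follows. For a $p'$-element $x$ and for $t$ with $t^d=(-1)^{d-1}$, obtain $\mm^\dagger(xt)$ from $\mm(x)$ by dividing all multiplicities by $d$. Let $\mm^\dagger$ be empty elsewhere. The map $\mm\mapsto\mm^\dagger$ is $\Lambda_{p'}\rtimes E$-equivariant, and $\mm_1^\dagger=\la\mm_2^\dagger$ with $\la\in\Lambda$ implies $\mm_1=\la_{p'}\mm_2$. The stabilizer of $\mm^\dagger$ in $\Lambda$ is $\Lambda_d\ti(\Lambda_{p'})_\mm$. So $\chi_{\mm^\dagger}$ and $\vhi_\mm$ have equally many constituents on $G$. The elements $t$ have product $1$, so the central character of $\chi_{\mm^\dagger}$ has $p'$-order.

Up to sign, $\chi_{\mm^\dagger}$ is Lusztig induced from the product of a linear and a unipotent character of a Levi subgroup. Deleting the $p$-part of the linear character does not change the result on $p$-regular elements. By the formula for Lusztig induction in type $\ty A$ \cite{FoS82}, this expresses $\chi_{\mm^\dagger}^0$ in terms of the $\chi_\nn^0$. For the orbit of $x$, with $\mu=\mm^\dagger(xt)$, the coefficients are up to sign the Schur coefficients of $s_\mu^d$ or of $(p_2\circ s_\mu)^{d/2}$. The least partition occurring in either is the union of $d$ copies of $\mu$, with coefficient $\pm1$. Hence $\chi^0_{\mm^\dagger}$ is also $\vhi_\mm$ plus terms $\vhi_\nn$ with $\nn\rhd\mm$.

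Let $\vhi\in\IBr(G)$ lie under $\vhi_\mm$. No $\Lambda_{p'}$-translate of $\mm$ strictly dominates $\mm$. So $\vhi$ occurs exactly once in the restriction of $\chi^0_{\mm^\dagger}$. Let $h(\vhi)$ be the constituent of $\chi_{\mm^\dagger}|_G$ in which it occurs. The map $h$ is well defined and $A$-equivariant. It maps distinct $\tG$-orbits to distinct orbits of the same length, so it is injective. It preserves types by Lemma~\ref{lem:ind}(b), applied modulo $\Z(\tG)_p$.

Finally, after conjugation, $\chi=h(\vhi)$ lies in the transversal given by $A(\infty)$. Use the Clifford correspondent of $\chi_{\mm^\dagger}$ in \eqref{eq:spath}. The characters $\chi_{\nn^\dagger}$ above $\chi$ form an $E_\chi$-stable $\Lambda_{p'}$-orbit, so every $\mu_e$ has $p'$-order. Thus \eqref{eq:spath} is a $p'$-representation of $A_\chi/\Z(\tG)_p$.
\end{proof}

\begin{prop}\label{prop:Adef}
If $p=r$, then $(A,G)$ has a good injection.
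\end{prop}

\begin{proof}
Let $\Delta=\Lambda\rtimes E$. We first show, for all $n\ge1$, that there is a $\Delta$-equivariant bijection $\cW(\tG_n)\to\Irr(\tG_n)$ preserving central characters. As in \eqref{eq:marks}, it suffices to compare the numbers of $\Delta_0$-fixed points with a given central character, for each $\Delta_0\le\Delta$.

If $u$ has $m_i$ Jordan blocks of size $i$, then $\Ce_{\tG_n}(u)$ is an extension of $\prod_i\tG_{m_i}$ by a normal $p$-subgroup. The determinant restricts to $\prod_i\det_i^{\,i}$. So $\cW(\tG_n)$ is the set of families $(\vhi_i)$ with $\vhi_i\in\IBr(\tG_{m_i})$ and $\sum im_i=n$. Here $\la\in\Lambda$ multiplies $\vhi_i$ by $\la^i$, and the central character is the product of those of the $\vhi_i$. The group $E$ acts factorwise, as one sees on the eigenvalues of $p$-regular elements. The simple modules of $\SL_m(\eps q)$ extend to $\tG_m$, so $\Lambda$ acts freely on $\IBr(\tG_m)$ for $m\ge1$.

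Let $\Delta_0\cap\Lambda=\Lambda_d$. A family $(\vhi_i)$ is $\Lambda_d$-fixed if and only if $m_i=0$ whenever $d\nmid i$. A label $\mm$ is $\Lambda_d$-fixed if and only if it has the form $\mm(x)=\mm'((-1)^{d-1}x^d)$. Note that $(-1)^{d-1}x^d$ is the product of the elements of $x\Lambda_d$. So there are no fixed points unless $d\mid n$. If $d\mid n$, the maps $(\vhi_i)\mapsto(\vhi_{di})$ and $\mm\mapsto\mm'$ identify the $\Lambda_d$-fixed points with $\cW(\tG_{n/d})$ and $\Irr(\tG_{n/d})$. They preserve central characters and turn the action of $\la e$ into that of $\la^de$. Hence we may assume $\Delta_0\cap\Lambda=1$.

Now $\Delta_0$ embeds in $E$, so it is $2$-hypoelementary. The generalized decomposition matrix is $\Delta$-invariant and block diagonal with respect to central characters. So Lemma~\ref{lem:conlon} applies if $p$ is odd or $\Delta_0$ is cyclic. Otherwise $\eps=1$ and $|\Lambda|$ is odd, and $\Delta_0$ is conjugate to $\langle\gamma,F_{q_0}\rangle$ for a subfield $\FF_{q_0}$. The fixed points of this group have trivial central character. It fixes $q_0^{\lfloor m/2\rfloor}$ members of $\IBr(\tG_m)$, one for each symmetric $q_0$-restricted highest weight. On the other side, a label $\mm$ is a family of monic polynomials $f_i$ with $\sum i\deg f_i=n$, where the multiplicity of the root $x$ of $f_i$ is that of the part $i$ of $\mm(x)$. There are $q_0^{\lfloor m/2\rfloor}$ monic self-reciprocal polynomials of degree $m$ over $\FF_{q_0}$. So the counts agree, and the bijection exists.

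Return to $n\ge3$. The twists of the Steinberg character form a common $\Delta$-subset of both sets, and by cancellation we may assume the bijection is the identity there. The image of $\IBr(\tG)$ has trivial stabilizers in $\Lambda$, so its members restrict irreducibly to $G$. We obtain an $A$-equivariant injection $\vhi\mapsto\chi$ from $\IBr(G)$ to the $\tG$-invariant characters in $\Irr(G)$. For the Steinberg character the required properties follow from Lemmas~\ref{lem:split}(b) and~\ref{lem:ind}(b).

Let $\vhi$ be any other character and put $J=A_\vhi$. Then $\vhi$ and $\chi$ have the same central character, so they lie in the same block $B$, which has full defect \cite[Ch.~6]{CE04}. By Lemma~\ref{lem:delta}(a) and \cite[Cor.~3.1.4]{GLS98} we have $J[B]=G\Z(\tG)$. The character $\chi$ extends to $G\rtimes E_\chi$ by $A(\infty)$. So does $\vhi$, because an $E$-stable Sylow $p$-subgroup has a one-dimensional fixed space on its module, on which the intertwining operators can be normalized. By $\Delta$-equivariance, \eqref{eq:spath} gives the same factor set and the same scalars on $\Z(\tG)$ for $\vhi$ and $\chi$. These have $p'$-order. So $\chi$ is $p$-split, and the types agree by Lemma~\ref{lem:delta}(a).
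\end{proof}

\subsection{Types $\ty D_4$ and $\ty E_6$}
Let $S$ be the simple group $\ty D_4(q)$, or $\ty E_6(q)$ with $3\mid q-1$. Then $\Out(S)=\Sigma\ti C$ with $C$ cyclic, where $\Sigma=D\rtimes\Gamma$ and $E=\Gamma\ti C$. Here $D$ is the group of outer diagonal automorphisms and $\Gamma$ is the group of graph automorphisms. Thus $\Sigma$ is $\fS_3$ or $\fS_4$. Let $\gamma\in\Gamma$ be an involution. Let $\rho=\gamma$ in type $\ty E_6$, and let $\rho\in\Gamma$ have order $3$ in type $\ty D_4$. A $\rho$-stable $D$-orbit has length $1$ or $|D|$, and it contains exactly one $\rho$-fixed point.

\begin{lem}\label{lem:alcove}
Every $\rho$-fixed member of $\Irr(S)$ is $\Gamma$-fixed. If $D\ne1$, then every regular $D$-orbit in $\Irr(S)$ is $\rho$-stable.
\end{lem}

\begin{proof}
Let $H=S.D$ be the adjoint group and $\widehat D=\Lin(D)$. The group $\widehat D\rtimes\Gamma$ acts on $\Irr(H)$ and on the extended Dynkin diagram of the simply connected dual group $\mathbf H^*$. Let $T$ be $\widehat D$ (if $D\ne1$) or $\langle\rho\rangle$ (in type $\ty D_4$). Then $T$ permutes $k\in\{3,4\}$ arms of the diagram regularly. The symmetric group $\fS_k$ on these arms lies in $\widehat D\rtimes\Gamma$. We claim that a $T$-fixed $\psi\in\Irr(H)$ is $\fS_k$-fixed.

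The Jordan decomposition $\psi\mapsto(s,\eta)$ of \cite[Thm.~7.1]{DM90} is equivariant for $\widehat D$, and also for automorphisms by \cite[Thm.~3.1]{CS13}. The class of $s$ is given by a point of the fundamental alcove, and $\widehat D\rtimes\Gamma$ permutes its barycentric coordinates. The nodes with coordinate zero form the Dynkin diagram of the connected group $\mathbf C=\Ce_{\mathbf H^*}(s)$; see \cite{Bo05}. A $T$-fixed point is $\fS_k$-fixed. So $\fS_k$ fixes the class of $s$. It acts on the diagram of $\mathbf C$ through automorphisms of $\mathbf C$ that commute with the Frobenius map.

Inspection of the two extended diagrams shows the following. The components of $\mathbf C$ moved by $T$, if any, are $k$ components of type $\ty A$, one in each arm. At most one further component exists, and it has type $\ty A_1$, $\ty A_2$ or $\ty D_4$. In the last case $T$ induces triality on it. The Frobenius map commutes with $\fS_k$, so it stabilizes each component. Since $\eta$ is $T$-fixed, it has the same partition on the $k$ moved components. Unipotent characters in type $\ty A$, and triality-invariant ones in type $\ty D_4$, are fixed by all automorphisms \cite[Thm.~2.5]{Ma08}. This proves the claim.

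A regular $D$-orbit is the set of constituents of a $\widehat D$-fixed $\psi$, so the second assertion follows. For the first, let $\chi$ be $\rho$-fixed in type $\ty D_4$. Since $|\Irr(H\mid\chi)|$ is a power of $2$, some $\psi$ above $\chi$ is $\rho$-fixed, hence $\Gamma$-fixed. So $\Gamma$ stabilizes the $D$-orbit of $\chi$ and its unique $\rho$-fixed point.
\end{proof}

\begin{prop}\label{prop:DE}
If $p\ge5$, then $(\Aut(S),S)$ has a good injection.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:split}(a) it suffices to check \eqref{eq:marks} for $\cW(S)$ and $\Irr(S)$. We identify groups between $S$ and $\Aut(S)$ with subgroups $J$ of $\Sigma\ti C$. By Proposition~\ref{prop:hypo}, the two sets are isomorphic, with types, over each $2$- or $3$-hypoelementary subgroup. Applied to $\Gamma$ and to $D\langle\rho\rangle$, this shows that Lemma~\ref{lem:alcove} holds for $\cW(S)$ too.

We may assume that $J\cap\Sigma$ is $\fS_3$, $\mathfrak A_4$ or $\fS_4$, since otherwise $J$ is hypoelementary. After conjugation $\rho\in J$. Adjoining $\Gamma$ to $J$ does not change the fixed points. So we may assume $J=\Sigma_0\ti C_0$ with $C_0\le C$, where $\Sigma_0=\Sigma$, or $\Sigma_0=\Gamma$ in type $\ty D_4$. Let $B$ be a $J$-stable block.

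\emph{The numbers of $J$-fixed points in $B$ agree.} Let $\cX$ be the part of $\cW(S)$ or of $\Irr(S)$ in $B$. If $\Sigma_0=\Gamma$, then $\cX^J=\cX^{\langle\rho\rangle\ti C_0}$. Otherwise $1\ne D\le J$, and Lemma~\ref{lem:alcove} gives
\[|\cX^J|=|\cX^{\langle\rho\rangle\ti C_0}|-\#\{C_0\text{-stable regular $D$-orbits in }\cX\}.\]
Both $\langle\rho\rangle\ti C_0$ and $D\ti C_0$ are hypoelementary, so the numbers agree.

\emph{All $J$-fixed points in $B$ have the same type.} Put $E_0=\langle\gamma\rangle\ti C_0$. By the K\"unneth formula, $H^2(J,\FF^\ti)$ is the product of $H^2(\Sigma_0,\FF^\ti)$ and the group of pairings between $\Sigma_0/[\Sigma_0,\Sigma_0]$ and $C_0$. The first factor is trivial for $\fS_3$ and is detected on the normal four-group for $\fS_4$. So a class on $J$ is trivial if it is trivial on $E_0$ and on $D\cap J$.

The $D$-fixed characters of $S$ extend to $S.D$ by \cite{Lu88}. Next let $\chi\in\Irr(S)$ be $E_0$-fixed with $D_\chi\in\{1,D\}$. The member $\chi_0$ of its $D$-orbit given by $A(\infty)$ is $E_0$-fixed. So $\chi$ is conjugate to $\chi_0$ by an element of $D$ centralizing $E_0$, and $\chi$ extends to $S.E_0$. These two statements on cohomology classes pass to $\cW(S)$ by Proposition~\ref{prop:hypo}. For the first we apply it to $D$. For the second we apply it to $DE_0$ in type $\ty D_4$, and to $E_0$ in type $\ty E_6$, where the condition on $D_\chi$ is vacuous.

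So every $J$-fixed point has trivial class in $H^2(J,\FF^\ti)$. For $N\unlhd J$, the kernel of inflation from $H^2(J/N,\FF^\ti)$ is dual to $(N\cap[J,J])/[N,J]$. This group is trivial, because each normal subgroup $N_0\le[\Sigma_0,\Sigma_0]$ of $\Sigma_0$ satisfies $[N_0,\Sigma_0]=N_0$. Hence $\delta$ is trivial in Lemma~\ref{lem:delta}(b), and the types agree.
\end{proof}

\subsection{Realizability}

\begin{thm}\label{thm:simple}
Let $S$ be a non-abelian simple group satisfying the iBAW condition at $p$. If $p\le3$, assume that $S$ is not $\ty D_4(q)$, $\ty E_6(q)$ or ${}^2\ty E_6(q)$. Then $S$ is realizable.
\end{thm}

\begin{proof}
Realizations preserve blocks, hence central characters. So it suffices to realize the weights over each $\nu\in\Irr(\Z(\hS))$ in $\hS\rtimes\Aut(\hS)_\nu$. By inflation and the butterfly theorem, it is enough to find a good injection for some $(A,G)$, where $G$ is a central quotient of $\hS$ through which $\nu$ factors and $A$ induces all of $\Aut(\hS)_\nu$. We use the lists of outer automorphism groups and multipliers in \cite{GLS98}.

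Suppose that $S$ is not $\operatorname{PSL}_n(\eps q)$ with $n\ge3$, $\ty D_4(q)$, $\ty E_6(q)$ or ${}^2\ty E_6(q)$. Then $\Out(S)$ is $2$-elementary. For odd $p$, Proposition~\ref{prop:hypo} applies. For $p=2$, either $\hS=S$ or $\Out(S)$ is a $2$-group. Then Proposition~\ref{prop:elem} applies to $A=\Aut(S)$, or to $A=\hS\rtimes P$ with $P$ a Sylow $2$-subgroup of $\Aut(\hS)_\nu$.

Let $S=\operatorname{PSL}_n(\eps q)$ with $n\ge3$. If $\nu$ comes from $\SL_n(\eps q)$, use Propositions~\ref{prop:Across} and~\ref{prop:Adef}. Otherwise $S$ has an exceptional multiplier. Then either $\Out(S)$ is a $2$-group, or $S$ is $\operatorname{PSL}_3(4)$ or $\operatorname{PSU}_6(2)$ and the outer automorphisms of order $3$ move $\nu$. So $\Out(S)_\nu$ is a $2$-group, and we argue as before.

In the remaining cases $p\ge5$. The group $\Out({}^2\ty E_6(q))$ is $3$-hypoelementary. For $\ty E_6(q)$, the group $\Out(S)_\nu$ is $2$-hypoelementary if $3\nmid q-1$, and $3$-hypoelementary if $\nu\ne1$. For $\ty D_4(q)$ it is $2$-hypoelementary if $\nu\ne1$. Proposition~\ref{prop:hypo} covers these cases, and Proposition~\ref{prop:DE} covers the rest.
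\end{proof}

\section{Going up for weights}\label{sec:up}

In this section $G\le\tG$ are normal subgroups of $A$.

\subsection{Covering and the Clifford correspondence}
We need the following theorem on the Dade--Glauberman--Nagao correspondence \cite[Thm.~5.13]{NS14}. Let $N\le P$ be normal in $H$ with $P/N$ a $p$-group, and let $\theta\in\dz(N)$ be $H$-invariant. Let $Q$ be a defect group of the block of $P$ above $\theta$. Then $P=N\rtimes Q$ and $H=N\N_H(Q)$. If $\pi_Q(\theta)\in\dz(\Ce_N(Q))$ is the correspondent of $\theta$, then some $H$-invariant extension $\widehat\theta$ of $\theta$ to $P$ satisfies
\begin{equation}\label{eq:dgn}
(H,P,\widehat\theta)\geqslant_b(\N_H(Q),\N_P(Q),\pi_Q(\theta)\ti1_Q).
\end{equation}
By Lemma~\ref{lem:pext}, the relation $\succeq$ holds here for every $H$-invariant extension.

Following \cite[\S2]{BS22}, a weight $(Q,\eta)$ of $\tG$ \emph{covers} a weight $(R,\vhi)$ of $G$ if $Q\cap G=R$, the group $Q$ fixes $\vhi$, the group $Q/R$ is a defect group of the block of $\N_G(R)Q/R$ above $\vhi$, and $\eta$ lies over $\pi_{Q/R}(\vhi)$. The weights covered by $(Q,\eta)$ form one non-empty $\N_{\tG}(Q)$-orbit. Their blocks are covered by the block of $(Q,\eta)$ \cite[\S4]{BS22}. We write $\Alp(\tG\mid\cA)$ for the set of classes covering a member of $\cA\subseteq\Alp(G)$. We identify $\theta\in\dz(G)$ with the weight $(1,\theta)$.

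\begin{lem}\label{lem:cover}
\begin{enumerate}[\rm(a)]
\item If $G\le K\unlhd\tG$, then $\Alp(\tG\mid\cA)=\Alp(\tG\mid\Alp(K\mid\cA))$.
\item Let $w=\overline{(R,\vhi)}\in\Alp(G)$, $H=\N_A(R)_\vhi$ and $L=H\cap\tG$. Then
\[(Q/R,\eta)\mapsto\big(Q,\Ind_{\N_L(Q)}^{\N_{\tG}(Q)}(\eta)\big)\]
induces an $H$-equivariant bijection $\Alp(L/R\mid\vhi)\to\Alp(\tG\mid w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $(Q,\eta)$ covers a weight of $K$ that covers $(R,\vhi)$, and suppose $(Q,\eta)$ covers the weight $(R,\vhi_0)$ of $G$. These relations persist in $\N_{\tG}(R)/R$. There the block of $(Q/R,\eta)$ covers the defect zero blocks of both $\vhi$ and $\vhi_0$. So these characters are conjugate. The claim follows, since each class covers exactly one orbit.

(b) The stabilizer of $\pi_{Q/R}(\vhi)$ in $\N_{\tG}(Q)$ is $\N_L(Q)$. So the Clifford correspondence gives a bijection onto the weights covering $(R,\vhi)$. If two of these are conjugate by $g\in\tG$, then the second covers both $(R,\vhi)$ and $(R,\vhi)^g$. Adjusting $g$ by an element of its stabilizer, we get $g\in L$.
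\end{proof}

Let $f$ be a weak realization of $\cA\subseteq\Alp(G)$. A map $\widetilde f\colon\Alp(\tG\mid\cA)\to\Irr(\tG)$ \emph{lies over} $f$ if it maps $\Alp(\tG\mid w)$ into $\Irr(\tG\mid f(w))$ for all $w\in\cA$.

\begin{prop}\label{prop:local}
Let $f$ be a weak realization of $\cA\subseteq\Alp(G)$ in $A$.
\begin{enumerate}[\rm(a)]
\item Suppose that $f$ is a realization. For each $w\in\cA$, in the notation of Lemma~\ref{lem:cover}(b), suppose that $\Alp(L/R\mid\vhi)$ has a realization in $H/R$. Then $\Alp(\tG\mid\cA)$ has a realization lying over $f$.
\item If $\tG/G$ is a $p'$-group, then $\Alp(\tG\mid\cA)$ has a $\Lin(\tG/G)$-equivariant weak realization lying over $f$, with image $\Irr(\tG\mid f(\cA))$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $w$ and put $\chi=f(w)$. In (a), let $g$ be the given realization. It preserves blocks, so its values lie over $\vhi$. In (b), $\Alp(L/R\mid\vhi)=\Irr(L/R\mid\vhi)$ and we let $g$ be the identity. Consider the composite
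\[\Alp(\tG\mid w)\to\Alp(L/R\mid\vhi)\xrightarrow{\,g\,}\Irr(L\mid\vhi)\to\Irr(\tG_\chi\mid\chi)\xrightarrow{\Ind}\Irr(\tG\mid\chi),\]
whose first and third maps come from Lemmas~\ref{lem:cover}(b) and~\ref{lem:above}. It is an $H$-equivariant injection. In (b) it is bijective and commutes with $\Lin(\tG/G)$. The $\tG$-orbits of $w$ and of $\chi$ both have stabilizer $\tG H$ in $A$. So letting $w$ run over an $A$-transversal and conjugating, we obtain an $A$-equivariant injection $\widetilde f$ lying over $f$.

Denote the successive elements by $(Q,\widetilde\eta)$, $(Q/R,\eta)$, $\psi'$, $\psi$ and $\tchi$. By Lemma~\ref{lem:ind}(a), Lemma~\ref{lem:above} and inflation,
\[(A_{\tchi},\tG,\tchi)\succeq(A_{\chi,\psi},\tG_\chi,\psi)\succeq(H_{\psi'},L,\psi')\succeq(\N_H(Q)_\eta,\N_L(Q),\eta).\]
By Lemma~\ref{lem:ind}(a) also
\[(\N_A(Q)_{\widetilde\eta},\N_{\tG}(Q),\widetilde\eta)\succeq(\N_H(Q)_\eta,\N_L(Q),\eta).\]
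So $\widetilde f$ is a weak realization by Remark~\ref{rmk:formal}(b). In (a) the character $\psi'$ is $p$-split. Hence so are $\psi$ and $\tchi$, by Lemmas~\ref{lem:above} and~\ref{lem:ind}(a).
\end{proof}

\subsection{Reduction to simple groups}
Let $\theta\in\dz(G)$ be $A$-invariant. By Lemma~\ref{lem:split}(b) there is an associated $p'$-representation $\cP$. Its factor set $\al$ takes values in a finite group $Z\le U_{p'}$. Let $A^\circ$ be the central extension of $A/G$ by $Z$ with a section $y\mapsto[y]$ of cocycle $\al^{-1}$. Let $\nu$ be the inclusion character of $Z$. For $G\le J\le A$, let $J^\circ$ be the preimage of $J/G$.

\begin{prop}\label{prop:central}
If $\Alp(\tG^\circ\mid\nu)$ has a realization in $A^\circ$, then $\Alp(\tG\mid\theta)$ has a realization in $A$.
\end{prop}

\begin{proof}
If $\cD$ affords $\xi\in\Irr(J^\circ\mid\nu)$, let $\xi\star\theta$ be afforded by $x\mapsto\cD([xG])\otimes\cP(x)$. This gives bijections $\Irr(J^\circ\mid\nu)\to\Irr(J\mid\theta)$ compatible with conjugation by $A$. The same formula turns a projective representation $\cD$ associated with a triple $(J^\circ,K^\circ,\xi)$ into one, $\cD\star\cP$, associated with $(J,K,\xi\star\theta)$. The factor set is unchanged.

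Let $e_\nu\in\FF Z$ be the idempotent of $\nu$, and define
\[\kappa\colon(\FF A)^G\to\FF A^\circ,\qquad z\mapsto\sum_{y\in A/G}\omega_\cP(z_y)[y]e_\nu.\]
By \eqref{eq:omega}, $\kappa$ is $A$-equivariant. It commutes with the projections to subgroups containing $G$. By \eqref{eq:tensor}, $\omega_{\cD\star\cP}=\omega_\cD\circ\kappa$. So $\star$ preserves $\succeq$. If $c\in\Ce_J(K)$, then $\cP(c)$ is a scalar in $U_{p'}$. Hence $c_\al(c,k)=1$ for $k\in K$, and $[cG]$ centralizes $K^\circ$. So $\star$ also preserves being $p$-split.

The $p$-subgroups $P/G$ of $\tG/G$ correspond to the $p$-subgroups $P_0$ of $\tG^\circ$ via $P^\circ=Z\ti P_0$. Moreover $\N_{A^\circ}(P_0)=\N_A(P)^\circ$. The character $\theta_P=(\nu\ti1)\star\theta$ is an $\N_A(P)$-invariant $p$-split extension of $\theta$. Let $Q$ be a defect group of its block and put $\theta'=\pi_Q(\theta)\ti1_Q$. By \eqref{eq:dgn} and Lemma~\ref{lem:above}(i) we get $\N_A(Q)$-equivariant bijections
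\[\Irr(\N_{\tG^\circ}(P_0)\mid\nu\ti1)\to\Irr(\N_{\tG}(P)\mid\theta_P)\to\Irr(\N_{\tG}(Q)\mid\theta').\]
Write them as $\xi\mapsto\xi\star\theta\mapsto\eta$. Then $\eta(1)=\xi(1)\theta'(1)$, so $(P_0,\xi)$ is a weight if and only if $(Q,\eta)$ is. Letting $P$ run over an $A$-transversal and conjugating gives an $A$-equivariant bijection $\Alp(\tG^\circ\mid\nu)\to\Alp(\tG\mid\theta)$.

If the given realization sends $\overline{(P_0,\xi)}$ to $\zeta$, send $\overline{(Q,\eta)}$ to $\tchi=\zeta\star\theta$. This is an equivariant injection with $p$-split values, and
\[(A_{\tchi},\tG,\tchi)\succeq(\N_A(P)_{\xi\star\theta},\N_{\tG}(P),\xi\star\theta)\succeq(\N_A(Q)_\eta,\N_{\tG}(Q),\eta).\qedhere\]
\end{proof}

\begin{thm}\label{thm:reduction}
Suppose that every non-abelian simple section of $\tG/G$ of order divisible by $p$ is realizable. Let $f$ be a realization of $\cA\subseteq\Alp(G)$ in $A$. Then $\Alp(\tG\mid\cA)$ has a $\Lin_{p'}(\tG/G)$-equivariant realization in $A$ lying over $f$.
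\end{thm}

\begin{proof}
We first ignore $\Lin_{p'}(\tG/G)$ and use induction on $|\tG:G|$. By Propositions~\ref{prop:local}(a) and~\ref{prop:central}, we may assume that $G=Z$ is a central $p'$-subgroup of $A$ and $\cA=\{\nu\}$. This replaces $\tG/G$ by one of its subgroups. If some $K\unlhd A$ lies strictly between $Z$ and $\tG$, use induction twice and Lemma~\ref{lem:cover}(a). If $\tG/Z$ is a $p$-group or a $p'$-group, then each weight $(R,\vhi)$ has $R=\mathrm O_p(\tG)$, and $(R,\vhi)\mapsto\vhi$ is a realization.

It remains to treat $\tG/Z\cong S^n$ with $S$ realizable. Then $\tG=Y/Z_0$, where $Y=\hS^n\ti Z$ and $Z_0$ is a central $p'$-subgroup. The action of $A$ on $[\tG,\tG]$ lifts uniquely to $\hS^n$. So $A$ acts on $Y$ and stabilizes $Z_0$. The relation $\geqslant_b$ is compatible with direct products and wreath products \cite[Thms.~4.1, 4.2]{Fe25}. Hence, by the butterfly theorem, the product of the realizations for the factors is a realization of $\Alp(Y)$ in $A_1=Y\rtimes A$.

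This realization restricts to a map $\Alp(\tG)\to\Irr(\tG)$. As $Z_0$ is a $p'$-group, $(\FF A_1)^Y$ maps onto $(\FF[A_1/Z_0])^{\tG}$. An element of $A_1$ centralizing $Y/Z_0$ centralizes $Y$. So \eqref{eq:crit} descends, and we obtain a realization in $A_1/Z_0$. By the butterfly theorem it is a realization in $A$. This completes the induction.

Now let $\Lambda=\Lin_{p'}(\tG/G)$. Let $Z\le U_{p'}$ be a finite group containing all values of its members, with inclusion character $\nu$. Let $\la\in\Lambda$ act on $\tG\ti Z$ by $(g,z)\mapsto(g,\la(g)z)$, and put
\[A^\sharp=(\tG\ti Z)\rtimes(\Lambda\rtimes A).\]
Since $\Lambda$ centralizes $G\ti Z$, the butterfly theorem shows that $f\ti\nu$ is a realization of $\cA\ti\nu$ in $A^\sharp$. Apply the first part to $G\ti Z\le\tG\ti Z$ in $A^\sharp$. The result has the form $\widetilde f\ti\nu$. By the butterfly theorem it is a realization in $A\ti Z$, so $\widetilde f$ is one in $A$. On characters and weights over $\nu$, the automorphism $\la$ acts as multiplication by $\la^{-1}$. So $\widetilde f$ is $\Lambda$-equivariant.
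\end{proof}

\subsection{The going-up theorems}

\begin{hyp}\label{hyp}
Let $G\le\tG'\le\tG$ be normal subgroups of a finite group $A$ such that $\tG'/G$ is a $p$-group. Let $\cI\subseteq\Irr(G)$, $\cI'\subseteq\Irr(\tG'\mid\cI)$ and $\cA\subseteq\Alp(G)$ be $A$-stable sets satisfying the following.
\begin{enumerate}[\rm(i)]
\item Each $\chi\in\cI$ lies under exactly one member of $\cI'$.
\item There is an $A$-equivariant bijection $\varOmega\colon\cI/\!\sim_{\tG'}\to\cA/\!\sim_{\tG'}$. For each $\chi\in\cI$, the orbit assigned to it contains some $\overline{(R,\vhi)}$ with $\N_A(R)_\vhi\le A_\chi$ and
\[(A_\chi,G,\chi)\geqslant_{(g),b}(\N_A(R)_\vhi,\N_G(R),\vhi).\]
\end{enumerate}
\end{hyp}

\begin{prop}\label{prop:first}
Under Hypothesis~\ref{hyp}, each $w\in\cA$ is covered by exactly one member of $\Alp(\tG')$. The bijection $\Alp(\tG'\mid\cA)\to\cI'$ induced by $\varOmega^{-1}$ is a weak realization.
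\end{prop}

\begin{proof}
Let $\chi$ and $(R,\vhi)$ be as in (ii). Put $H=\N_A(R)_\vhi$, $M=\N_G(R)$, $L=H\cap\tG'$ and $K=\tG'_\chi$. As $\varOmega$ is equivariant, $A_\chi=KH$. Also $K\cap H=L$.

Let $(Q,\eta)$ be a weight of $L$ covering $(R,\vhi)$. Then $\eta$ lies over the invariant character $\vhi'=\pi_{Q/R}(\vhi)\ti1$ of $\N_{MQ}(Q)$. This subgroup has index $m=|\N_L(MQ):MQ|$ in $\N_L(Q)$, and $m$ is a power of $p$. Defect zero forces $\eta(1)/\vhi'(1)=m$, whereas $(\eta(1)/\vhi'(1))^2\le m$. So $m=1$, which gives $MQ=L$ and $\eta=\vhi'$. Conversely this pair is a weight. The first claim now follows from Lemma~\ref{lem:cover}(b).

Let $\chi'\in\cI'$ lie over $\chi$, with Clifford correspondent $\psi\in\Irr(K\mid\chi)$. By (i), $\psi$ is $A_\chi$-invariant. Choose $\cP,\cP'$ as in \eqref{eq:crit} with $\al^*$ inflated from $A_\chi/K$. Then $\al'^*$ is inflated from $H/L$. Let $\hvhi$ be the extension of $\vhi$ to $L$ given by \eqref{eq:dgn} in $H/R$. Applying Lemma~\ref{lem:pext} to $\psi$ and to $\hvhi$, we get
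\[(A_\chi,K,\psi)\succeq(H,L,\hvhi)\succeq(\N_H(Q),\N_L(Q),\eta).\]
Now induce at both ends, using Lemma~\ref{lem:ind}(a) and Remark~\ref{rmk:formal}(b) as in the proof of Proposition~\ref{prop:local}.
\end{proof}

We first treat a prescribed set of characters of $\tG$.

\begin{thm}\label{thm:exact}
Assume Hypothesis~\ref{hyp} and let $\tG/\tG'$ be a $p'$-group. Put $\widetilde\cI=\Irr(\tG\mid\cI')$. Then there is a blockwise $(\Lin_{p'}(\tG/G)\rtimes A)$-equivariant bijection $\widetilde\varOmega\colon\widetilde\cI\to\Alp(\tG\mid\cA)$ with the following property. For $\tchi\in\widetilde\cI$ and $\overline{(Q,\eta)}=\widetilde\varOmega(\tchi)$, the relation
\begin{equation}\label{eq:goal}
(A_{\tchi},\tG,\tchi)\geqslant_b(\N_A(Q)_\eta,\N_{\tG}(Q),\eta)
\end{equation}
holds if and only if $\tchi$ is $p$-split in $A$. If $\tchi$ is not $p$-split, then \eqref{eq:goal} holds for no weight of $\tG$.
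\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:local}(b) to the weak realization of Proposition~\ref{prop:first}, and use Lemma~\ref{lem:weight}. Note that $\Lin_{p'}(\tG/G)=\Lin(\tG/\tG')$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp} and that the members of $\cI'$ are $p$-split in $A$; the latter is automatic if $\tG'=G$. Let $\mathcal S$ be the set of non-abelian simple sections of $\tG/G$ of order divisible by $p$. Suppose that one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\tG/G$ is $p$-solvable.
\item $p\ge5$ and every $S\in\mathcal S$ satisfies the iBAW condition at $p$.
\item $p\le3$, every $S\in\mathcal S$ satisfies the iBAW condition at $p$, and none is $\ty D_4(q)$, $\ty E_6(q)$ or ${}^2\ty E_6(q)$.
\end{enumerate}
Then there are a $(\Lin_{p'}(\tG/G)\rtimes A)$-stable set $\widetilde\cI\subseteq\Irr(\tG\mid\cI')$ and a blockwise $(\Lin_{p'}(\tG/G)\rtimes A)$-equivariant bijection
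\[\widetilde\varOmega\colon\widetilde\cI\to\Alp(\tG\mid\cA)\]
such that \eqref{eq:goal} holds for all $\tchi\in\widetilde\cI$ and $\overline{(Q,\eta)}=\widetilde\varOmega(\tchi)$. A character $\tchi\in\widetilde\cI$ lies over $\chi\in\cI$ if and only if $\widetilde\varOmega(\tchi)$ covers the weights that $\varOmega$ assigns to $\chi$. If $\tG/\tG'$ is a $p'$-group, then $\widetilde\cI=\Irr(\tG\mid\cI')$.
\end{thm}

\begin{proof}
If $\tG'=G$, the relation in Hypothesis~\ref{hyp}(ii) is $\geqslant_b$, so the members of $\cI'=\cI$ are $p$-split by Lemma~\ref{lem:weight}. In general, Proposition~\ref{prop:first} gives a realization of $\Alp(\tG'\mid\cA)$ with image $\cI'$. In case (a) the set $\mathcal S$ is empty. In cases (b) and (c) its members are realizable by Theorem~\ref{thm:simple}.

By Theorem~\ref{thm:reduction} for $\tG'\le\tG$ and Lemma~\ref{lem:cover}(a), we get a $\Lin_{p'}(\tG/G)$-equivariant realization of $\Alp(\tG\mid\cA)$ lying over the first one. Let $\widetilde\cI$ be its image and $\widetilde\varOmega$ its inverse. The last assertion follows by comparing cardinalities with Theorem~\ref{thm:exact}.
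\end{proof}

\begin{cor}\label{cor:uncond}
For every prime $p$, conditions {\rm(a)--(c)} in Theorem~\ref{thm:main} may be replaced by any one of the following.
\begin{enumerate}[\rm(1)]
\item $\tG/G$ has cyclic Sylow $p$-subgroups.
\item $\tG/G$ has abelian Sylow $2$-subgroups.
\item Every $S\in\mathcal S$ is an alternating, linear, unitary, Suzuki or Ree group.
\end{enumerate}
\end{cor}

\begin{proof}
The iBAW condition holds for the groups in $\mathcal S$ by \cite{KS16} in case (1), by \cite{Sp13} in case (2), and by \cite{Ma14,FLZ23,Sp13} in case (3). For $p\le3$ the three excluded families do not occur.
\end{proof}

\begin{rmk}
We check that \cite[Thm.~5.8]{Fe25} is a special case of Theorem~\ref{thm:main}(a). Under its hypotheses put $\cI'=\Irr(\tG'\mid\widetilde\cI)$. As at the start of its proof, Hypothesis~\ref{hyp} holds and $\widetilde\cI=\Irr(\tG\mid\cI')$. In the notation of Proposition~\ref{prop:first}, $\psi$ extends $\chi$ and is trivial on $\Z(\tG')_p$. Normality \cite[Def.~3.14]{Fe25} implies that each $H$-invariant $\iota\in\Lin(L/M\Ce_L(G))$ extends to some $\la\in\Lin(H/M\Ce_A(G))$. Indeed, $\la$ is the ratio of the two projective representations of $H$ in that definition.

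Choose $\cP,\cP'$ as in \eqref{eq:crit}, with $\cP'$ a $p'$-representation whose factor set is inflated from $H/L$. Let $\cD$ afford $\psi$ and agree with $\cP$ on $G$. Then $\cD=\iota\cP$ on $L$ for an $H$-invariant $\iota\in\Lin(L/M)$. It is trivial on $\Ce_L(G)=\Z(\tG')$, where both sides have scalars of $p'$-order. With $\la$ as above, $kh\mapsto\cD(k)\la(h)\cP(h)$ is a $p'$-representation associated with $(KH,K,\psi)$. By Lemma~\ref{lem:ind}(a) the members of $\cI'$ are $p$-split.
\end{rmk}

\begin{rmk}
Normality is not necessary in \cite[Thm.~5.8]{Fe25}, but it cannot simply be deleted. Let an extraspecial group $P$ of order $p^3$ act faithfully on a $p'$-group $G$ with trivial centre. Put $A=G\rtimes P$ and $\tG=\tG'=G\Z(P)$. Let $\cI=\{1_G\}$, $\cA=\{(1,1_G)\}$ and $\widetilde\cI=\{\iota\}$ with $\iota\in\Lin(\tG/G)$. All hypotheses of that theorem hold except normality. The character $\iota$ is $p$-split if and only if it extends to $A$, that is, if and only if $\iota=1$. So by Theorem~\ref{thm:exact} the conclusion holds for $\iota=1$ and fails otherwise.

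Finally, take $G=\tG'=1$ and $\tG=\hS$. This case, together with Theorem~\ref{thm:reduction}, shows that the conclusion of Theorem~\ref{thm:main} holds for all quotients at a prime $p$ if and only if all non-abelian simple groups are realizable at $p$.
\end{rmk}

\end{document}
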